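# The Sendov radius near the unit circle: the sharp bound over all degrees, and the extremal polynomials in each degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $0\le\beta\le1$, let $S(n,\beta)$ be the set of monic polynomials of degree $n\ge2$ with all zeros in the closed unit disk and a zero at $\beta$. Let $|P|_\beta$ be the distance from $\beta$ to the nearest critical point of $P$. Put
$$r_n(\beta)=\max_{P\in S(n,\beta)}|P|_\beta,\qquad r(\beta)=\sup_n r_n(\beta),\qquad \varepsilon=1-\beta .$$

**Known results.** Miller [1] proved that, for each fixed $n\ge4$,
$$r_n(\beta)=1-\kappa^{(n)}\varepsilon+\kappa_2^{(n)}\varepsilon^2+O_n(\varepsilon^3),\tag{1.1}$$
with explicit coefficients and with the weaker error $O(\varepsilon^{5/2})$ for $n=4,6$. The slopes satisfy $\kappa^{(n)}\ge3/10$ (also for $n=2,3$) and tend to $1/3$. The expansion is not uniform in $n$; indeed $\kappa_2^{(n)}\sim4n/81$.

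Sendov's conjecture, $r\le1$, was proved for large degrees by Tao [3] and for all degrees by Mazur [4]; see also [5]. Miller [2] conjectured that
$$r(\beta)\le1-c\beta(1-\beta)\tag{1.2}$$
for some $c>0$, and predicted $c\approx0.233$ from experiments. Borrego-Morell [6] recently proved (1.2) with an unspecified $c>0$. His estimate near the circle, the best I know of, is $\liminf_{\beta\uparrow1}(1-r(\beta))/(1-\beta)>0$.

**New results.** We find this limit and the next term.

**Theorem A.** *As $\beta\uparrow1$,*
$$r(\beta)=1-\kappa\,\varepsilon+\kappa_2\,\varepsilon^2+o(\varepsilon^2),$$
*where*
$$\kappa=1-\frac4{3\sqrt3}=0.23019\ldots,\qquad \kappa_2=\frac{10\sqrt3}{27}-\frac{157}{162}+\frac{18+8\sqrt3}{27\pi}=0.0479\ldots.$$
*The same expansion holds for $\liminf_n r_n(\beta)$ and $\limsup_n r_n(\beta)$.*

Since $\kappa_2<\kappa$, this gives the sharp form of (1.2) near the circle.

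**Corollary.** *There is an absolute $\beta_0<1$ such that $r_n(\beta)\le1-\kappa\beta(1-\beta)$ for all $n\ge2$ and $\beta_0\le\beta\le1$. The constant $\kappa$ cannot be increased. In particular, (1.2) is false for $c=0.233$.*

Our $\beta_0$ is not explicit, and we do not prove that $c=\kappa$ works on all of $[0,1]$.

For fixed degree we replace (1.1) by a convergent series and identify the extremal polynomials, meaning those with $|P|_\beta=r_n(\beta)$.

**Theorem B.** *Fix $n\ge4$ and let $k=\lfloor n/3\rfloor$. For $\beta<1$ sufficiently close to $1$, the following hold.*

1. *$r_n(\beta)$ is the sum of a convergent power series in $1-\beta$.*
2. *An extremal $P$ has all its critical points on $|z-\beta|=r_n(\beta)$. Its zeros on the unit circle are exactly those near $e^{\pm2\pi ik/n}$ and $e^{\pm2\pi i(k+1)/n}$.*
3. *If $n\ne6$, the extremal polynomial is unique and real, and $P'=n(z-\zeta_0)^{n-3}(z-\zeta_1)(z-\bar\zeta_1)$. If $n=6$, there are exactly two. They are conjugate, and $P'=6(z-\zeta_0)^4(z-\zeta_1)$.*

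This removes the exceptional error terms in (1.1). It also proves the suggestion in [1, §1] that only in degree six must the extremal polynomials be nonreal.

Sections 2–5 prove Theorem A. The main new ingredient is a pair of explicit measures on the two sides of a lune. One distributes the critical points of nearly extremal polynomials, and the other certifies the upper bound. The use of limiting potentials in this problem goes back to [3]. Lemmas 4 and 5 adapt arguments from [6]. Section 6 proves Theorem B.

We write $\mathbb D$ for the open unit disk, $\mathbb T$ for its boundary, and $U^\tau(z)=\int\log|z-\zeta|\,d\tau(\zeta)$.

## 2. Two measures on a lune

Let $\beta<s<1$, with $\beta$ close to $1$. The circles $\mathbb T$ and $|z-\beta|=s$ meet at $\xi=e^{i\theta}$ and $\bar\xi$, where $0<\theta<\pi$. Let $\alpha$ be the angle at $\xi$ of the triangle $0,\beta,\xi$. Then
$$\beta=\frac{\sin\alpha}{\sin(\theta+\alpha)},\qquad s=\frac{\sin\theta}{\sin(\theta+\alpha)}.\tag{2.1}$$
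We have $\alpha<\theta$, and both angles tend to $\pi/3$ as $\beta\to1$.

The lune $L=\{|z|\le1,\ |z-\beta|\ge s\}$ is bounded by an arc $A$ of $|z-\beta|=s$ and an arc $B$ of $\mathbb T$. Put $B'=\mathbb T\setminus B$ and $d(z)=\operatorname{dist}(z,\{\xi,\bar\xi\})$. The map
$$\chi(z)=\frac{\xi-z}{1-\xi z}$$
sends $\mathbb D$ to the upper half-plane, and sends $B,A,B'$ to the rays of arguments $0,\alpha,\pi$. Also $\chi(0)=e^{i\theta}$ and $\chi(\infty)=e^{-i\theta}$.

Put $b=\pi-\alpha$ and $p=\pi/(2b)$, so that $p\to3/4$ as $\beta\to1$. For $0\le a<b$ we use the classical Fourier pair
$$g_a(x)=\frac{\cos (pa)\cosh (px)}{b\,(\cosh2px+\cos2pa)}>0,\qquad \int_{\mathbb R} g_a(x)e^{-ikx}dx=\frac{\cosh ak}{\cosh bk}.$$
Define two probability measures, both invariant under conjugation:

* $\lambda$, on $B$, is the image of $g_{\pi-\theta-\alpha}(x)\,dx$ under $x\mapsto\chi^{-1}(e^x)$;
* $\nu$, on $A$, is the image of $g_{\pi-\theta}(x)\,dx$ under $x\mapsto\chi^{-1}(e^{x+i\alpha})$.

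Their densities with respect to arc length are square integrable, so their potentials are continuous. Finally, set
$$J=\int_0^\infty\frac{\sinh k(\theta-\alpha)\,\sinh k\theta}{k\,\sinh k\pi\,\cosh k(\pi-\alpha)}\,dk .$$

**Lemma 1.**

(a) *$U^\lambda=-J$ on $A$, and $U^\lambda\le-J$ on $L$.*

(b) *$U^\nu=-J$ on $B$, and $U^\nu\ge-J$ on $\mathbb T$.*

(c) *Uniformly for $\beta$ near $1$, the density of $\lambda$ on $B$ is comparable to $d^{p-1}$. In $\mathbb D$ we have $|\nabla U^\lambda|\le Cd^{p-1}$ and $|\nabla^2U^\lambda|\le Cd^{p-2}$.*

*Proof.* For $0\le\phi\le2\pi$ let $H_\phi(x)=\frac12\log(2\cosh x-2\cos\phi)$. On $k\ne0$ its distributional Fourier transform is
$$-\frac{\pi\cosh k(\pi-\phi)}{k\sinh k\pi}.$$
We have
$$|z-z'|=\text{const}\cdot\frac{|\chi(z)-\chi(z')|}{|\chi(z)-e^{-i\theta}|\,|\chi(z')-e^{-i\theta}|}.$$
Consider a probability measure with density $g(x)$ on the arc $\chi^{-1}(e^{x+i\phi'})$. At the point $\chi^{-1}(e^{x+i\phi})$, $0\le\phi\le\pi$, its potential is therefore
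$$(g*H_{|\phi-\phi'|})(x)-H_{\phi+\theta}(x)+\text{const}.$$

For $U^\lambda$ on $A$ and for $U^\nu$ on $B$, the Fourier transform of this expression vanishes on $k\neq0$. Both functions are bounded, hence constant. The constants agree because $\int U^\lambda d\nu=\int U^\nu d\lambda$. Call their common value $E$.

For $U^\lambda$ on $B$ and for $U^\nu$ on $B'$, the product formula for $\cosh$ gives the respective transforms
$$-\pi\,\frac{\sinh k\theta}{\sinh k\pi}\cdot\frac{\sinh k\alpha}{k\cosh kb}
\qquad\text{and}\qquad
\pi\,\frac{\sinh k(\theta-\alpha)}{k\cosh kb}.$$
For $0<t<b$, the function $\sinh kt/(k\cosh kb)$ is the transform of $\int_0^tg_a\,da>0$. The function $\sinh k\theta/\sinh k\pi$ is the transform of
$$\frac{\sin\theta}{2\pi(\cosh x+\cos\theta)}>0,$$
which is the density in $x$ of the measure $|dz|/2\pi$ on $B'$. These positive functions vanish as $|x|\to\infty$, so continuity at $\xi$ fixes the additive constants. We obtain $U^\lambda\le E$ on $B$ and $U^\nu\ge E$ on $B'$. The maximum principle gives $U^\lambda\le E$ on $L$.

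The mean of $U^\nu$ over $\mathbb T$ is $0$. By Plancherel's formula it also equals $E+J$. This proves (a) and (b).

In the variable $t=e^x$, the density of $\lambda$ is
$$\frac{\cos pa}{b}\cdot\frac{t^{p-1}(1+t^{2p})}{1+2t^{2p}\cos2pa+t^{4p}},\qquad a=\pi-\theta-\alpha .$$
Since $2pa\to\pi/2$, this is holomorphic for $|\arg t|\le\pi/6$, with modulus comparable to $\min(|t|^{p-1},|t|^{-p-1})$. In its Cauchy transform at a point $w$ of the upper half-plane, rotate the ray of integration to $\arg t=-\pi/6$. The transform is then seen to be $O(|w|^{p-1})$, with derivative $O(|w|^{p-2})$. This proves (c) in the upper half-disk, and symmetry gives the rest. ∎

Put $\Lambda(\beta,s)=\log(1/s)-J$.

**Lemma 2.** *There is a real-analytic function $\rho(\beta)=1-\kappa\varepsilon+\kappa_2\varepsilon^2+O(\varepsilon^3)$ such that, uniformly for $\beta<s<1$ as $\beta\to1$,*
$$\Lambda(\beta,s)=\Big(\tfrac{3\sqrt3}4+o(1)\Big)\big(\rho(\beta)-s\big).$$

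*Proof.* Let $X=\log(1/\beta)$ and $Y=\log(1/s)$. Write $O_j$ for terms of order at least $j$ in $(X,Y)$. By (2.1) and the law of tangents,
$$\theta=\frac\pi3+\frac{X-2Y}{\sqrt3}+O_2,\qquad \alpha=\frac\pi3+\frac{Y-2X}{\sqrt3}+O_2,$$
$$\theta-\alpha=\sqrt3\,(X-Y)\big(1-\tfrac23(X+Y)\big)+O_3 .$$
The function $J$ is analytic near $X=Y=0$, and $J=(\theta-\alpha)F(\theta,\alpha)+O_3$, where
$$F=\int_0^\infty\frac{\sinh k\theta\,dk}{\sinh k\pi\cosh k(\pi-\alpha)}.$$
At $\theta=\alpha=\pi/3$, substitute $u=2\pi k/3$ and write $c=\cosh u$. Then
$$F=\frac3{2\pi}\int_0^\infty\frac{du}{c(2c+1)}=\frac34-\frac1{\sqrt3},$$
$$F_\theta=\frac9{4\pi^2}\int_0^\infty\frac{u\sinh u\,du}{(c-1)c(2c+1)}=\frac{17}{96},\qquad
F_\alpha=\frac9{4\pi^2}\int_0^\infty\frac{u\sinh u\,du}{c^2(2c+1)}=\frac9{8\pi}-\frac5{16}.$$
These values follow by partial fractions from $\int_0^\infty du/(c+\cos a)=a/\sin a$ and its consequences
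$$\int_0^\infty u\sinh u\Big(\frac1{c+\cos a}-\frac1c\Big)du=\frac{a^2}2-\frac{\pi^2}8\quad(0\le a\le\pi),\qquad \int_0^\infty\frac{u\sinh u}{c^2}\,du=\frac\pi2 .$$

With $M=\frac{3\sqrt3}4-1$ we get
$$J=(X-Y)\Big[M+F_\theta(X-2Y)+F_\alpha(Y-2X)-\tfrac23M(X+Y)\Big]+O_3 .$$
Thus $\partial\Lambda/\partial Y=1+M$ at the origin. By the implicit function theorem, $\Lambda=0$ has the analytic solution
$$Y=\kappa X+\frac{16}{27}\Big(\frac{205}{96}-\sqrt3-\frac{9+4\sqrt3}{8\pi}\Big)X^2+O(X^3).$$
Set $\rho=e^{-Y}$ and substitute $X=\varepsilon+\varepsilon^2/2+O(\varepsilon^3)$. This gives the expansion of $\rho$. The mean value theorem gives the formula for $\Lambda$. ∎

## 3. The lower bound

**Proposition 3.** *For each $\beta<1$ close to $1$, $\liminf_n r_n(\beta)\ge\rho(\beta)$.*

*Proof.* Fix $s\in(\beta,\rho(\beta))$ and write $U=U^\nu$. By Lemma 2, $U(\beta)=\log s<-J$. Take $R>1$ so close to $1$ that $U(R\beta)<-J$.

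By Lemma 1(b) and the minimum principle, $U(z)\ge-J+\log|z|$ for $|z|\ge1$. Also $U\le-J$ on $A$. Indeed, moving a point of $A$ radially away from $\beta$ until it reaches $B$ increases its distance to every point of $A$.

Choose $n-1$ points of $A$ whose normalized counting measures tend weakly to $\nu$ as $n\to\infty$. Let $P_n$ be the monic polynomial with these critical points and with $P_n(R\beta)=0$. Since $U$ is continuous, $\frac1n\log|P_n'|\le U+o(1)$ uniformly on compact sets. Locally uniformly off $A$,
$$\frac1n\log|P_n'|\to U,\qquad \frac{P_n''}{nP_n'}\to G(z):=\int\frac{d\nu(\zeta)}{z-\zeta}.$$
Note that $\Re\, zG(z)\ge\frac12$ for $|z|>1$.

Let $z_n\to z$ on the circle $|z|=R$, and fix $t\in(1/R,1)$. The open set $\{U<U(z)\}$ contains $A$, $R\beta$ and $tz$. Each of its components meets $A$, by the minimum principle, so the set is connected. Integrating $P_n'$ along a path in this set shows that $P_n(tz_n)/P_n'(z_n)$ is exponentially small.

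For $t\le u\le1$ we have $|P_n'(uz_n)/P_n'(z_n)|\le u^{(n-1)/2}$. Integrate from $tz_n$ to $z_n$, substitute $u=1-v/n$, and use dominated convergence:
$$\frac{nP_n(z_n)}{z_nP_n'(z_n)}\longrightarrow\int_0^\infty e^{-vzG(z)}dv=\frac1{zG(z)} .$$
Hence, for large $n$, $P_n/(zP_n')$ has positive real part on $|z|=R$. By the argument principle, all $n$ zeros of $P_n$ lie in $|z|<R$.

So $R^{-n}P_n(Rz)\in S(n,\beta)$. Its critical points are at distance at least $(s-R+1)/R$ from $\beta$. Let $R\downarrow1$ and then $s\uparrow\rho(\beta)$. ∎

## 4. Nearly extremal polynomials

In this section and the next we consider a sequence of polynomials $P\in S(n,\beta)$ and numbers $s$ with
$$\beta<1,\qquad\beta\to1,\qquad |P|_\beta\ge s=1-\kappa\varepsilon+o(\varepsilon).\tag{4.1}$$
We suppress the index of the sequence. Constants are independent of it, and finitely many terms may be discarded. Since $\kappa<3/10$, Miller's bound [1, Corollary 2] forces $n\to\infty$.

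Let $m=n-1$, and let $\mu$ be the normalized counting measure of the critical points $\zeta_1,\dots,\zeta_m$. It is supported on $L$. Put
$$\mu_j=\int\zeta^jd\mu,\qquad V=\int|\zeta|^2d\mu,\qquad f(z)=U^\mu(z)-\log|z|-U^\mu(\beta).$$
Since $U^\mu(\beta)\ge\log s$, Lemma 1(a) gives
$$\int f\,d\lambda=\int U^\lambda d\mu-U^\mu(\beta)\le\Lambda(\beta,s).\tag{4.2}$$
If $f$ were nonnegative on $\mathbb T$, we would get $s\le\rho(\beta)$. The remaining work is to prove a sufficiently accurate substitute for this positivity.

**Lemma 4** (cf. [6, (11)]). *Put*
$$\mathcal M(z)=\int\frac{\zeta}{z-\zeta}\,d\mu,\qquad T(z)=\int\Big|\frac\zeta{z-\zeta}\Big|\,d\mu.$$
*If $z\neq0$ and $T(z)\le\frac14$, then*
$$\log\frac{n(P(z)-P(0))}{zP'(z)}=-\mathcal M(z)+O(T(z)^2).$$

*Proof.* Let $t_j=\zeta_j/(z-\zeta_j)$, and let $e_k$ be the elementary symmetric functions of the $t_j$. The quotient equals
$$n\int_0^1\prod_j\big(v-(1-v)t_j\big)\,dv=\sum_{k=0}^m(-1)^k e_k\Big/\binom mk .$$
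By Maclaurin's inequality, the $k$th term has modulus at most $T^k$. ∎

**Lemma 5.** *We have $V+|\mu_1|+|U^\mu(\beta)|=O(\varepsilon)$ and*
$$\log|P(0)|=mU^\mu(\beta)+O(\varepsilon).\tag{4.3}$$
*Moreover, $\liminf f(z)/\varepsilon\ge0$ for each fixed $z$ with $|z|>1$.*

*Proof. Step 1: $V\to0$.* Along a subsequence, let $\mu\to\mu_\infty$ and let the normalized counting measures of the zeros tend to $\sigma$. These two limits have the same barycenter, and $\mu_\infty$ is supported on $\{|\zeta|\le1\le|1-\zeta|\}$.

Fix $0<t<1$. On this set, $|t-\zeta|^2\le|1-\zeta|^2-t(1-t)$. So the numbers $u_j=(t-\zeta_j)/(\beta-\zeta_j)$ eventually lie in a fixed disk $|u|\le u_0<1$. Walsh's coincidence theorem gives $u$ in that disk with
$$\frac{P(t)}{(t-\beta)P'(\beta)}=\int_0^1\prod_j(1-v+vu_j)\,dv=\frac{1-u^n}{n(1-u)} .$$
Hence $U^\sigma(t)\ge U^{\mu_\infty}(1)\ge0$. Letting $t\to0$, upper semicontinuity gives $U^\sigma(0)\ge U^{\mu_\infty}(1)\ge0$.

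It follows that $\sigma$ is supported on $\mathbb T$ and that $\mu_\infty$ is supported on $|1-\zeta|=1$. On the latter circle $|\zeta|^2=2\Re\zeta$, so
$$\int|\zeta|^2d\mu_\infty=2\Re\int z\,d\sigma=-2\,\frac d{dt}U^\sigma(t)\Big|_{t=0}\le0 .$$

*Step 2: moments.* Let $D=\varepsilon+V+|\mu_1|$, which tends to $0$. Lemma 4 at $z=\beta$ gives
$$N:=-\tfrac1m\log|P(0)|=-U^\mu(\beta)+O(D/n),\qquad\text{so}\qquad 0\le N\le\varepsilon+o(D).\tag{4.4}$$
By the arithmetic–geometric mean inequality,
$$|P'(z)|\le n(|z|^2+2D)^{m/2}\qquad(|z|\le1).\tag{4.5}$$
Since $|P(0)|^{1/n}\to1$, the zeros $z_l=e^{-y_l+i\varphi_l}$ of $P$ satisfy $\max y_l\to0$. Also $|P(z)/P(0)-1|\le(4D)^{m/2}$ for $|z|\le\sqrt D$. Cauchy's estimate for $\log(P/P(0))$ then gives $\sum_l z_l^{-j}=o(D)$ for each fixed $j\ge1$.

For $|z|\ge2$ the logarithm in Lemma 4 is $O(D)$. For $j<n$, its coefficient of $z^{-j}$ is $(m\mu_j-\sum_l z_l^j)/j$. Thus, for fixed $j$,
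$$\mu_j=\frac1m\sum_l\big(z_l^j-\bar z_l^{\,-j}\big)+o(D)=-\frac{2j}m\sum_ly_le^{ij\varphi_l}+o(D).\tag{4.6}$$
Since $\frac1m\sum y_l=N$, we get $|\mu_1|\le2\varepsilon+o(D)$.

On $L$ we have $|\beta-\zeta|^2-s^2\le8\log(|\beta-\zeta|/s)$. With (4.4) this yields
$$V=\int|\beta-\zeta|^2d\mu-\beta^2+2\beta\Re\mu_1\le C\varepsilon+o(D).$$
Hence $D=O(\varepsilon)$. The first two assertions now follow from (4.4).

Finally, $|\mu_j|\le C\varepsilon$ for all $j\ge1$. So for fixed $|z|>1$, (4.4) and (4.6) give
$$f(z)=N-\Re\sum_{j\ge1}\frac{\mu_j}{jz^j}+o(\varepsilon)=\frac1m\sum_ly_l\,\Re\frac{z+e^{i\varphi_l}}{z-e^{i\varphi_l}}+o(\varepsilon).$$
The last sum is nonnegative. ∎

Let $\mu'$ be the restriction of $\mu$ to $|\zeta|>\frac12$. Its mass is $O(\varepsilon)$. Suppose that $g$ is harmonic in $\mathbb D$, that $g(0)=0$, and that $|g|\le Q$ on $|\zeta|\le\frac34$. Then Taylor's formula and Lemma 5 give
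$$\int g\,d(\mu-\mu')=O(Q\varepsilon).\tag{4.7}$$

**Lemma 6.** $n\varepsilon\to\infty$.

*Proof.* Suppose $n\varepsilon$ is bounded along a subsequence. Then at most $4mV=O(1)$ critical points have $|\zeta|>\frac12$. We may assume that their number is constant and that they converge. If there are any, then $1/(4m)\le V\le C\varepsilon$, so we may assume that $1/(m\varepsilon)$ has a finite positive limit.

By (4.7), the other critical points contribute to $f/\varepsilon$ a uniformly bounded harmonic function on $|z|>0.9$. Along a further subsequence, $f/\varepsilon$ therefore tends to a function $f_\infty$ that is harmonic there, apart from logarithmic poles with value $-\infty$ at the limits of the exceptional critical points.

By Lemma 5, $f_\infty\ge0$ for $|z|>1$, so no pole lies on $\mathbb T$. The convergence is thus uniform near $\mathbb T$. By (4.2) and Lemma 2, $\int f\,d\lambda\le o(\varepsilon)$. Hence $f_\infty$ vanishes on an arc of $\mathbb T$, and by analyticity on all of $\mathbb T$. But
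$$f_\infty(1)=\lim \frac{f(\beta)}\varepsilon=\lim\frac{-\log\beta}\varepsilon=1,$$
a contradiction. ∎

## 5. The upper bound

Suppose that $r(\beta)>\rho(\beta)+\gamma\varepsilon^2$ for a fixed $\gamma>0$ and a sequence $\beta\to1$. Then there are polynomials satisfying (4.1) with $s=\rho(\beta)+\gamma\varepsilon^2$. By Lemma 2,
$$\Lambda:=\Lambda(\beta,s)\le-\gamma\varepsilon^2.\tag{5.1}$$
Put $q=1/3$ and define $\eta$ by
$$\eta^{p+q}=\max\{1/n,\ \varepsilon/\log(1/\varepsilon)\}.$$
Lemma 6 and $p\to3/4$ give
$$1/n\le\eta^{p+q}=o(\varepsilon),\qquad \eta=\varepsilon^{12/13+o(1)},\qquad n\eta\ge n^{1/14}.\tag{5.2}$$

We average over rotations:
$$\mathcal Kg(z)=\int_{\mathbb R}g(e^{it}z)K(t)\,dt,\qquad K(t)=\frac1{\pi\eta\cosh(t/\eta)} .$$
The Fourier transform of $K$ is $\hat K(j)=1/\cosh(\pi j\eta/2)$. We use this kernel because it is holomorphic with positive real part in $|\Im t|<\pi\eta/2$.

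To measure how many critical points lie near the corners of the lune, put
$$I_\delta=\varepsilon+\int(d(\zeta)+\delta)^{-q}\,d\mu'(\zeta).$$

**Lemma 7.** $\int\max(-\mathcal Kf,0)\,d\lambda\le CI_\eta/n$.

*Proof. Step 1: a lower bound for $\mathcal K\log|P|$.* By (4.3), (4.5) and (5.2),
$$|P(z)/P(0)-1|\le ne^{-n\eta/2}\le n^{-4}\qquad(|z|\le e^{-\eta}).\tag{5.3}$$
So each zero $a=e^{-y+i\varphi}$ of $P$ has $0\le y<\eta$. For $z=e^{i(\varphi+\phi)}$,
$$\mathcal K\log|\cdot-a|\,(z)=\log|a|-\Re\sum_{j\ge1}\hat K(j)\frac{(z/a)^j}j+W(y),$$
where
$$W(y)=y+2\sum_{j\ge1}\hat K(j)\frac{\sinh jy}j\cos j\phi .$$
Poisson summation gives $W'(y)=2\pi\sum_{l\in\mathbb Z}\Re K(\phi+2\pi l+iy)>0$. Hence $W(y)\ge0$.

Now sum over the zeros. The numbers $-\frac1j\sum_a a^{-j}$ are the Taylor coefficients of $\log(P/P(0))$. By (5.3) they have modulus at most $2n^{-4}e^{j\eta}$. Therefore
$$\mathcal K\log|P|\ge\log|P(0)|-Cn^{-4}/\eta\ge\log|P(0)|-C\varepsilon\quad\text{on }\mathbb T.\tag{5.4}$$

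*Step 2: passing from $P$ to $P'$.* For $|z|>1$ let $\mathcal R=\log\big(nP/(zP')\big)$. This is the principal logarithm of a function with positive real part. Almost everywhere on $\mathbb T$ we have $mf=\log|P|-\Re\mathcal R-mU^\mu(\beta)$. So (4.3) and (5.4) give
$$-m\,\mathcal Kf\le\mathcal K\Re\mathcal R+C\varepsilon\quad\text{on }\mathbb T.\tag{5.5}$$

Write $\mathcal R=-\mathcal M+\mathcal E$. For $|z|>1\ge|\zeta|$ we have $-\Re\frac\zeta{z-\zeta}\le\frac12$. Together with (4.7), this gives $-\Re\mathcal M\le C\varepsilon$ for all $|z|>1$.

On $|z|=e^\eta$ we have
$$|P(z)|\ge|z|^n|P(1/\bar z)|\ge\tfrac12e^{n\eta}|P(0)|,$$
so $P(0)/P(z)=O(\varepsilon)$. On the same circle,
$$T(z)\le2\sqrt V+\int\frac{d\mu'(\zeta)}{|z-\zeta|},$$
and the last integral is $O(\varepsilon/\eta)=o(1)$. Lemma 4 now gives
$$|\mathcal E(z)|\le C\varepsilon+C\frac\varepsilon\eta\int\frac{d\mu'(\zeta)}{|z-\zeta|}\qquad(|z|=e^\eta).$$

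Let $z\in\mathbb T$ and $R>1$. In the integral $\mathcal K\mathcal E(Rz)$, move the contour to $\Im t=-\eta$, and then let $R\downarrow1$. For real $t$ and $|\zeta|\le1$ we have
$$|K(t-i\eta)|\le CK(t),\qquad |z-\zeta|+\eta\le C(1+|t|/\eta)\,|e^{\eta+it}z-\zeta| .$$
It follows that
$$\mathcal K\Re\mathcal R(z)\le C\varepsilon+C\frac\varepsilon\eta\int\frac{d\mu'(\zeta)}{|z-\zeta|+\eta}\qquad(z\in\mathbb T).\tag{5.6}$$

Split $B$ according to whether $d(z)\ge(d(\zeta)+\eta)/2$. Lemma 1(c) then gives
$$\int\frac{d\lambda(z)}{|z-\zeta|+\eta}\le C(d(\zeta)+\eta)^{p-1}\log\frac1\eta .$$
Since $1-p\le q$ and $(\varepsilon/\eta)\log(1/\eta)\to0$, the lemma follows from (5.5) and (5.6). ∎

**Lemma 8.** $\int\mathcal Kf\,d\lambda\le\Lambda+C\eta^{p+q}I_\eta$.

*Proof.* Let $g=\mathcal KU^\lambda-U^\lambda$. By (4.2), the left side is at most $\Lambda+\int g\,d\mu$. By Lemma 1(c), $U^\lambda$ is $p$-Hölder on $\overline{\mathbb D}$, and
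$$|U^\lambda(e^{it}\zeta)+U^\lambda(e^{-it}\zeta)-2U^\lambda(\zeta)|\le C\min\big(|t|^p,\ t^2d(\zeta)^{p-2}\big).$$
Since $K$ is even,
$$|g|\le C\eta^2(d+\eta)^{p-2}\le C\eta^{p+q}(d+\eta)^{-q}.$$
The function $g$ is harmonic in $\mathbb D$ and $g(0)=0$, so (4.7) completes the proof. ∎

**Lemma 9.** *For $\eta\le\delta\le1$, with $C$ independent of $\delta$,*
$$I_\delta\le C\varepsilon+C\delta^{-p-q}\int|\mathcal Kf|\,d\lambda .$$

*Proof.* Fix a smooth probability density $\psi$ supported in $[1,2]$. For $w\notin[0,\infty)$ put
$$\Phi_\delta(w)=\int\psi(a)(\delta a-w)^{-q}\,da.$$
Since $\cos\pi q=\frac12$, we have $\Re\Phi_\delta\ge\frac12(|w|+2\delta)^{-q}$. We also have
$$|\Phi_\delta|\le C(|w|+\delta)^{-q},\qquad |\Phi_\delta'|\le C(|w|+\delta)^{-1-q}.$$
For the second bound, integrate by parts when $|w|\le3\delta$. Moreover, $|\Phi_\delta'-\Phi_1'|\le C|w|^{-2-q}$ for $|w|\ge1$.

The function $\Psi=\Re(\Phi_\delta-\Phi_1)\circ\chi$ extends to a Lipschitz function on the Riemann sphere that is harmonic off $B$. Hence
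$$\Psi(z)+\Psi(\bar z)-2\Psi(\infty)=U^\tau(z),$$
where $\tau$ is a signed measure on $B$ of total mass zero, given by the jump of the normal derivative. The derivative bounds above and Lemma 1(c) show that $|\tau|\le C\delta^{-p-q}\lambda$.

We have $U^\tau(0)=0$ and $|U^\tau|\le C$ on $|\zeta|\le\frac34$. On $\overline{\mathbb D}$,
$$U^\tau\ge C^{-1}(d+\delta)^{-q}-C.$$
Because $\eta\le\delta$, the function $\mathcal KU^\tau$ has the same three properties. By (4.7),
$$C^{-1}I_\delta-C\varepsilon\le\int\mathcal KU^\tau d\mu=\int\mathcal Kf\,d\tau\le C\delta^{-p-q}\int|\mathcal Kf|\,d\lambda .\qquad∎$$

*Proof of Theorem A.* Lemmas 7 and 8, with (5.2), give
$$0\le\int|\mathcal Kf|\,d\lambda\le\Lambda+C\eta^{p+q}I_\eta.\tag{5.7}$$
Take $\delta=\Gamma\eta$ with a constant $\Gamma\ge1$. Then $I_\eta\le\Gamma^qI_\delta$. Since $\Lambda\le0$, Lemma 9 and (5.7) give
$$I_\delta\le C\varepsilon+C\Gamma^{-p}I_\delta,$$
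with $C$ independent of $\Gamma$. Fixing $\Gamma$ large, we obtain $I_\delta=O(\varepsilon)$, and hence $I_\eta=O(\varepsilon)$.

Now (5.7) and (5.2) give $\Lambda\ge-o(\varepsilon^2)$, which contradicts (5.1). So $r(\beta)\le\rho(\beta)+o(\varepsilon^2)$. With Proposition 3,
$$\rho(\beta)\le\liminf_n r_n(\beta)\le\limsup_n r_n(\beta)\le r(\beta)\le\rho(\beta)+o(\varepsilon^2).$$
Lemma 2 completes the proof. ∎

## 6. Fixed degree: proof of Theorem B

Now fix $n\ge4$. Put $m=n-1$, $h=\sqrt\varepsilon$ and $\kappa'=\kappa^{(n)}$. Let $u_1=\cos\frac{2\pi k}n$ and $u_2=\cos\frac{2\pi(k+1)}n$. We use three facts from [1], where our $m$ is called $n$.

**(M1)** [Lemma 8] We have $u_2<u_1$, $u_1+u_2<0$ and $2mu_1+m+1>0$. Also $u_2=-1$ exactly when $n=4,6$.

**(M2)** [(2.3), (2.4) and §3] There is a functional $\mathcal Tg=t_1g(u_1)+t_2g(u_2)$, with $t_1,t_2>0$, such that
$$\mathcal T1=m,\qquad \mathcal T(2+2u)=m-1,\qquad \mathcal T\frac1{1-u}=m(1-\kappa').$$
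For $m\ge4$ it satisfies
$$4\Theta:=1-\frac{2\,\mathcal T\big((1+2u)^2\big)}{m-2}+\frac{\mathcal T(8u^2+8u^3)}{m-3}>0 .$$
For $m=3$ we put $\Theta=0$.

**(M3)** [Proposition 9, and the deductions from (3.9) in §3] If $P\in S(n,\beta)$ and $|P|_\beta=1-\kappa'h^2+O(h^4)$, then its critical points satisfy
$$\zeta_j=O(h),\qquad |\zeta_j-\beta|=1-\kappa'h^2+O(h^4),\qquad \Im\sum\zeta_j=O(h^3).$$

### Rescaling

Parametrize the critical points by
$$\zeta_j=\beta-\big(1-\kappa'h^2+h^4(b+\tau_j)\big)e^{-i\phi_j},\qquad 2\sin\frac{\phi_j}2=hy_j+h^3a,\qquad\sum y_j=0 .$$
Let $P=n\int_\beta^z\prod_j(t-\zeta_j)\,dt$. The problem is to maximize $b$, subject to $\tau_j\ge0$ and $P\in S(n,\beta)$.

By (1.1) and (M3), the parameters $(y,a,b,\tau)$ of extremal polynomials stay bounded as $h\to0$. We work in a large fixed bounded region. There $O(h^j)$ denotes $h^j$ times a real-analytic function of $h$ and the parameters. Replacing $h$ by $-h$ conjugates $P$.

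Let $p_l=\sum y_j^l$ and $\pi_l=\sum\zeta_j^l$, and let $*$ denote any polynomial in $p_2$ alone. Up to $O(h^5)$,
$$\zeta_j=ihy_j+h^2\big(\tfrac12y_j^2-1+\kappa'\big)+ih^3\big(a-\kappa'y_j-\tfrac18y_j^3\big)+h^4\big(ay_j-\tfrac12\kappa'y_j^2-b-\tau_j\big).$$
To the same accuracy, $\pi_l=0$ for $l\ge5$, and
$$\begin{aligned}
\pi_1&=h^2\big(\tfrac12p_2-m(1-\kappa')\big)+ih^3\big(ma-\tfrac18p_3\big)+h^4\big(*-mb-\textstyle\sum\tau_j\big),\\
\pi_2&=-h^2p_2+ih^3p_3+h^4\big(\tfrac12p_4+*\big),\\
\pi_3&=-ih^3p_3+h^4\big(*-\tfrac32p_4\big),\qquad \pi_4=h^4p_4 .
\end{aligned}$$

For an $n$th root of unity $\omega\ne1$, let $z_\omega$ be the zero of $P$ near $\omega$. It is analytic in $(\varepsilon,\pi_1,\dots,\pi_m)$. Linearizing the equation $P(z_\omega)=0$ gives
$$g_\omega:=\log|z_\omega|=-h^2+\Re\sum_{l=1}^m\frac{\bar\omega^l-1}{l(n-l)}\pi_l+h^4{*}+O(h^5).$$
With $u=\Re\omega$, define
$$\mathsf E(u)=\frac{g_\omega+g_{\bar\omega}}{2(1-u)},\qquad \mathsf O(u)=\frac{g_\omega-g_{\bar\omega}}{2\Im\omega}\quad(\omega\neq-1).$$
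Substitution and (M2) give
$$\mathsf E(u)=h^2e(u,p_2)+O(h^4),\qquad e(u,p_2)=1-\kappa'-\frac1{1-u}+\frac{2mu+m+1}{2m(m-1)}\,p_2,\tag{6.1}$$
$$\mathsf O(u)=h^3\big(a+w(u)p_3\big)+O(h^4),\qquad w(u)=-\frac1{8m}+\frac u{m-1}-\frac{4u^2-1}{3(m-2)},\tag{6.2}$$
$$\mathcal T\mathsf E=h^4\big(mb+\textstyle\sum\tau_j-\Theta p_4+*\big)+O(h^5).\tag{6.3}$$
For $m=3$, we have used $p_4=p_2^2/2$ in (6.3).

By (M1), $w(u_1)>w(u_2)$. Also, there is a unique $v$ with $e(u_1,v)=0$. Since $\mathcal Te=0$, we have $e(u_2,v)=0$ as well. Subtracting the two equations gives
$$v=\frac{m-1}{(1-u_1)(1-u_2)}>0.$$

Let $\Omega$ be the set of $n$th roots of unity with real part $u_1$ or $u_2$. The function $e(\cdot,v)$ is strictly concave, so it is negative outside $[u_2,u_1]$. Hence $|z_\omega|<1$ for $\omega\notin\Omega$, whenever $p_2$ is near $v$ and $h\neq0$ is small.

Write the remaining constraints as $g_\omega=-h^4\gamma_\omega$ with $\gamma_\omega\ge0$, for $\omega\in\Omega$. By (6.3), the $\gamma_\omega$ are bounded. By (6.1)–(6.3), the constraints are equivalent to the analytic system
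$$\begin{gathered}
p_2=v+O(h),\qquad a+w(u_i)p_3=O(h)\quad(i=1,2),\\
mb=\Theta p_4-\sum\tau_j-\sum_{\omega\in\Omega}t_\omega\gamma_\omega+*+O(h),
\end{gathered}\tag{6.4}$$
with constants $t_\omega>0$. The equation with $i=2$ is absent when $n=4,6$.

### The limit problem for $n\ge5$

At $h=0$, the maximum of $b$ requires $\tau=\gamma=0$ and $p_4$ maximal.

*Case $n\neq6$.* The constraints on $y$ are $p_1=p_3=0$ and $p_2=v$. The elementary symmetric functions of $y$ then satisfy $e_2<0$, $e_3=0$ and $e_4=v^2/8-p_4/4$. Newton's inequality gives $e_4\ge0$, as in [1, Lemma 14].

If $e_4=0$, then all later $e_l$ vanish too. This is because a multiple zero of the derivative of a real-rooted polynomial is a zero of the polynomial. So the maximizers are the permutations of
$$\sqrt{v/2}\,(1,-1,0,\dots,0).$$
At this point the constraints have independent gradients, and tangent vectors vanish in the first two coordinates. On them, the Hessian of the Lagrangian $p_4-vp_2$ is $-2v$ times the identity. The maximum is therefore nondegenerate.

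*Case $n=6$.* The constraints are $p_1=0$ and $p_2=v$. At a maximum, the five coordinates are roots of a cubic with no quadratic term.

If three distinct values occur, they sum to zero, and so do the two remaining coordinates. The values are then $0,\pm t$, and $p_4\le v^2/2$. If two values occur, then $p_4/v^2$ is $7/30$ or $13/20$, for multiplicities $(2,3)$ or $(1,4)$ respectively. So the maximizers are the permutations of
$$\pm\sqrt{v/20}\,(4,-1,-1,-1,-1).$$
Tangent vectors vanish in the first coordinate. Up to scaling, the cubic is $(y-4)(y+1)(y+3)$, whose derivative at $-1$ is negative. This maximum is also nondegenerate.

### Perturbation for $n\ge5$

Near each limit maximizer, the implicit function theorem solves (6.4). It expresses $b$ as an analytic function of $h$, $\tau$, $\gamma$ and local coordinates on the limiting constraint manifold for $y$. In particular, each limit maximizer is a limit of feasible points. Hence every limit point of extremal parameters, as $h\to0$, is a limit maximizer.

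Near such a point, $b$ is strictly decreasing in each $\tau_j$ and each $\gamma_\omega$. So $\tau=\gamma=0$ at a maximum, which proves part 2.

By nondegeneracy, the nearby maximum is unique and analytic in $h$. Uniqueness makes it invariant under $h\mapsto-h$. Thus $b$ is analytic in $h^2=\varepsilon$, which proves part 1.

Uniqueness also makes the maximum invariant under every permutation that fixes its limit. This gives the stated multiplicities. For $n\ne6$, the limit maximizers form one orbit under permutations, so $P$ is unique and hence real. For $n=6$, they form two orbits, which conjugation exchanges. This proves part 3.

### The case $n=4$

The system (6.4) is regular along the whole circle $p_1=0$, $p_2=v$. The same monotonicity argument shows that an extremal polynomial has $\tau=\gamma=0$. So its three zeros other than $\beta$ lie on $\mathbb T$, and its critical points are $\beta-\varrho e^{-i\phi_j}$, where $\varrho=r_4(\beta)$.

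Write $\sigma=\sum e^{-i\phi_j}=X+ix$ and $\prod e^{-i\phi_j}=e^{i\psi}$. Then $P/(z-\beta)=z^3+c_2z^2+c_1z+c_0$, where
$$c_2=\tfrac43\varrho\sigma-3\beta,\qquad c_1=3\beta^2-\tfrac83\varrho\beta\sigma+2\varrho^2\bar\sigma e^{i\psi},$$
$$c_0=-\beta^3+\tfrac43\varrho\beta^2\sigma-2\varrho^2\beta\bar\sigma e^{i\psi}+4\varrho^3e^{i\psi}.$$
A cubic near $z^3+z^2+z+1$ has all its zeros on $\mathbb T$ exactly when $|c_0|=1$ and $c_1=c_0\bar c_2$. At $\beta=1$, $x=0$, these three real equations have an invertible Jacobian in $(\varrho,X,\psi)$ at the point $(1,3,0)$. Their analytic solution is
$$\psi=\tfrac56x+\cdots,\qquad X=3-\tfrac12\varepsilon-\tfrac58x^2+\cdots,\qquad \varrho=1-\tfrac13\varepsilon-\tfrac5{24}x^2+\cdots .$$
By conjugation symmetry, $\varrho$ and $X$ are even in $x$, and $\psi$ is odd. So for small $\varepsilon$, the function $\varrho$ has a unique nearby maximum, at $x=0$, and there $\psi=0$.

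This solution is admissible. Its critical points are $\beta+\varrho t$, where
$$(t+1)\big(t^2+(X-1)t+1\big)=0.$$
Since $X$ is slightly less than $3$, the roots are $-1$ and a conjugate pair of modulus one. The solution is therefore the unique extremal polynomial. It is real, has the stated form, and is analytic in $\varepsilon$. ∎
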